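\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\error}{\operatorname{error}}
\newcommand{\thresh}{\mathtt{THRESH}}

\title{Short Proofs for Simultaneous Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun, Nissim, and Stemmer showed that, after one sanitization of the data, $k$ concepts from a class $C$ can be learned privately with about $k\cdot\VC(C)$ further examples, or $\sqrt{k}\cdot\VC(C)$ under approximate privacy. They also showed that polynomial growth in $k$ cannot be avoided.

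We give simpler proofs of both results. For the upper bound we construct no cover of the class. Instead, we run a non-private learner on coin-flip labels and use its output distribution as the prior of the exponential mechanism. For the lower bounds we use no fingerprinting code. One second-moment calculation gives $\Omega(k^{1/3})$ for thresholds and $\Omega(\sqrt{k/\log k})$ for agnostic learning.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits what a computation can reveal about any one row of its input, and private PAC learning~\cite{KLNRS08} asks how many examples a learner needs under this restriction. Bun, Nissim, and Stemmer~\cite{BNS16} studied \emph{multi-learning}, in which every example carries $k$ labels and the learner must return a hypothesis for each. Without privacy the number of labels hardly matters. With privacy, they found, its cost is polynomial. We reprove their main theorem and the lower bounds that accompany it. Statement numbers in~\cite{BNS16} refer to the arXiv version.

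\subsection{Our results}

Write $d=\VC(C)$ and $C^\oplus=\{f\oplus g: f,g\in C\}$.

\begin{theorem}[Informal; {\cite[Theorem 1.1]{BNS16}}]\label{thm:informal}
Suppose that $m$ examples suffice to sanitize $C^\oplus$ privately. Then $C$ has a private agnostic $k$-learner that uses $O(m+kd)$ examples in the case of pure privacy, and $O(m+\sqrt{k}\,d)$ examples in the case of approximate privacy.
\end{theorem}

The quantitative form of this theorem is \cite[Lemma 3.7]{BNS16}. We prove it, with slightly better parameters, as Theorem~\ref{thm:upper}.

\paragraph{Techniques for the upper bound.}
The original learner first sanitizes the data, then turns the synthetic database into a small cover of $C$, and finally selects from the cover. The middle stage needs a synthetic database of about $d$ points, which in turn rests on a bound on $\VC(C^\oplus)$ and on an approximation theorem for that class.

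We delete the middle stage. Label $b=O(d)$ random synthetic points by coin flips, and hand them to a non-private learner. The coins match any given concept with probability $2^{-b}$, so the output lands near that concept with probability at least $2^{-b-1}$. The exponential mechanism asks no more of a prior. If we guess the points as well as the labels, the general pure-privacy bound of \cite[Theorem 3.1]{BNS16} becomes a \emph{single} call to the exponential mechanism, with no sanitizer and no composition. This also removes an additive $k\log k$.

\paragraph{Lower bounds.}
The original lower bounds combine the security theorems for the Boneh--Shaw and Tardos codes, a reduction from tracing to learning, and a subsampling lemma. We replace all of these by one argument (Theorem~\ref{thm:lower}). Each row receives a score. Accuracy forces the scores to add up to the number of constant label columns, while privacy bounds each score in terms of a standard deviation.

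\paragraph{Scope.}
The saving is larger for the lower bounds. In Theorem~\ref{thm:informal}, the plan of sanitizing once and then selecting remains that of~\cite{BNS15,BNS16}. We do not revisit the stability-based learners of~\cite{BNS16}, its packing bounds, or its results for the uniform distribution.

\subsection{Related work}

The original learner adapts a construction of Beimel, Nissim, and Stemmer~\cite{BNS15}, and similar covers are used for learning with public data~\cite{ABM19}. The closest precedent for our prior is the idea of running a learner on all labelings of a sample, which appears in Benedek and Itai~\cite{BI91} and was developed, including for privacy, by Hopkins, Kane, Lovett, and Mahajan~\cite{HKLM24}. A prior that gives weight to the vicinity of every concept is a form of the probabilistic representations of~\cite{BNS13}.

Fingerprinting codes~\cite{BS98,Tardos08} were brought to privacy by Bun, Ullman, and Vadhan~\cite{BUV14}. Bounding moments of a score, in place of tracing, is the method of the fingerprinting lemmas~\cite{DSSUV15,BSU17,SU17}, and our privacy step follows that template. Peter, Tsfadia, and Ullman~\cite{PTU24} gave a lemma that, like ours, needs accuracy only on constant columns. Those lemmas integrate over a continuous bias, whereas we use two finite identities. The first encodes Boneh and Shaw's comparison of adjacent column types. The second concerns Tardos-style columns with a uniform bias, and scores them by their observed number of ones, an idea found in traitor tracing in work of \v{S}kori\'c~\cite{Skoric15}.

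\subsection{Table of results}

Dependence on the accuracy and privacy parameters is hidden.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Result & In \cite{BNS16} & Proved there & Proved here\\
\hline
Pure, from a sanitizer & Lemma 3.7 & $m+kd+k\log k$ & $m+kd$\\
Approximate, from a sanitizer & Lemma 3.7 & $m+\sqrt{k}(d+\log k)$ & $m+\sqrt{k}(d+\log k)$\\
\hline
Lower bound, thresholds & Cor.\ 4.6 & $(k/\log k)^{1/3}$ & $k^{1/3}$\\
Lower bound, agnostic & Cor.\ 4.10 & $\sqrt{k/\log k}$ & $\sqrt{k/\log k}$\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Multi-learners}

Let $C$ be a class of functions $X\to\{0,1\}$ with $1\le d=\VC(C)<\infty$, satisfying the usual measurability conventions. A \emph{$k$-labeled database} $S$ is a list of $n$ rows from $X\times\{0,1\}^k$. We write $D$ for its unlabeled points and $S|_j$ for those points together with their $j$th labels. For a distribution $\cP$ on rows, $\cP_j$ is the corresponding marginal. Identifying a database with the uniform distribution on its rows, we put
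\[
\error_{\cP_j}(h)=\Pr_{(x,y)\sim\cP_j}[h(x)\ne y],
\qquad
\error_D(f,g)=\Pr_{x\sim D}[f(x)\ne g(x)].
\]

\begin{definition}
An \emph{agnostic $(\alpha,\beta)$-PAC $k$-learner} receives $n$ independent rows from an arbitrary $\cP$. With probability at least $1-\beta$, it returns $h_1,\dots,h_k$ such that
\[
\error_{\cP_j}(h_j)\le\inf_{c\in C}\error_{\cP_j}(c)+\alpha\quad\text{for all }j.
\]
A non-agnostic learner must do so only when each label is given by a concept of $C$. An \emph{empirical} learner receives a fixed database $S$ and meets the same guarantee with $S$ in place of $\cP$. A learner is \emph{proper} if its hypotheses lie in $C$.
\end{definition}

\begin{theorem}[Uniform convergence; see {\cite[Chapter 4]{AB99}}]\label{thm:uc}
There is an absolute constant $\kappa$ with the following property. If $T$ consists of at least $\kappa(d+\ln(1/\beta))/\gamma^2$ independent draws from a distribution $Q$ on $X\times\{0,1\}$, then with probability at least $1-\beta$ we have $|\error_T(c)-\error_Q(c)|\le\gamma$ for all $c\in C$.
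\end{theorem}

\subsection{Differential privacy and sanitization}

An algorithm $\cA$ is \emph{$(\eps,\delta)$-private} if $\Pr[\cA(S)\in T]\le e^\eps\Pr[\cA(S')\in T]+\delta$ for all events $T$ and all databases $S,S'$ that differ in one row. Privacy is \emph{pure} if $\delta=0$, and \emph{approximate} otherwise.

\begin{theorem}[Composition; see \cite{DRV10,DR14}]\label{thm:comp}
Under adaptive composition, the parameters $\eps$ and $\delta$ add. Moreover, the composition of $k$ algorithms that are $(\eps,0)$-private is $(\sqrt{2k\ln(1/\delta')}\,\eps+2k\eps^2,\delta')$-private for every $\delta'\in(0,1)$.
\end{theorem}

Let $\pi$ be a finitely supported distribution, called the \emph{prior}, and let $L(S,f)$ be a loss that moves by at most $2/n$ when one row of $S$ changes. The \emph{exponential mechanism} with parameter $\eps$ outputs $f$ with probability proportional to $\pi(f)e^{-\eps nL(S,f)/4}$.

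\begin{proposition}[\cite{MT07}]\label{prop:em}
The exponential mechanism is $(\eps,0)$-private. If $\pi\{f:L(S,f)\le t\}\ge\rho$, then for every $\gamma>0$ its output has loss greater than $t+\gamma$ with probability at most $e^{-\eps n\gamma/4}/\rho$.
\end{proposition}

\begin{proof}
Changing a row multiplies each weight, and hence their total, by a factor between $e^{-\eps/2}$ and $e^{\eps/2}$. The outputs of loss greater than $t+\gamma$ have weight at most $e^{-\eps n(t+\gamma)/4}$, and the total weight is at least $\rho e^{-\eps nt/4}$.
\end{proof}

\begin{definition}
An \emph{$(\alpha,\beta)$-accurate sanitizer for $C^\oplus$ with sample complexity $m$} takes any unlabeled database $D$ of at least $m$ points and returns a database $\hat D$, of any size. With probability at least $1-\beta$,
\[
|\error_D(f,g)-\error_{\hat D}(f,g)|\le\alpha\quad\text{for all }f,g\in C.
\]
\end{definition}

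\section{Upper Bounds for Private Multi-Learners}

\subsection{The generic learner}

\begin{theorem}\label{thm:upper}
Suppose that $C^\oplus$ has an $(\eps,\delta)$-private, $(\alpha/5,\beta/5)$-accurate sanitizer with sample complexity $m$, and let $\eps'>0$. Then $C$ has proper agnostic $(\alpha,\beta)$-PAC $k$-learners with the following guarantees.
\begin{enumerate}
\item[(a)] The first has sample complexity
\[
O\left(m+\frac{d}{\alpha^3\eps'}+\frac{\log(k/\beta)}{\alpha\eps'}+\frac{d+\log(k/\beta)}{\alpha^2}\right).
\]
It is $(\eps+k\eps',\delta)$-private, and it is also $(\eps+\sqrt{2k\ln(1/\delta')}\,\eps'+2k\eps'^2,\ \delta+\delta')$-private for every $\delta'\in(0,1)$.
\item[(b)] The second is $(\eps+\eps',\delta)$-private and has sample complexity
\[
O\left(m+\frac{kd}{\alpha^3\eps'}+\frac{\log(1/\beta)}{\alpha\eps'}+\frac{d+\log(k/\beta)}{\alpha^2}\right).
\]
\end{enumerate}
\end{theorem}

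Put $\gamma=\alpha/5$ and $b=\lceil\kappa(d+1)/\gamma^2\rceil$. Let $c_j\in C$ minimize the error on $S|_j$. We use the loss
\[
L_j(h)=\error_{S|_j}(h)-\error_{S|_j}(c_j)\ \le\ \error_D(h,c_j),
\]
which moves by at most $2/n$ when a row changes.

\begin{algorithm}[ht]
\caption{\emph{GuessingLearner}}\label{alg}
\textbf{Input:} A $k$-labeled database $S$ with unlabeled part $D$.
\begin{enumerate}
\item Sanitize $D$ to obtain $\hat D$.
\item Let $\pi$ be the output distribution of the following experiment. Draw $b$ independent points from $\hat D$, label them by fair coins, and output a concept with the fewest errors on them, breaking ties by a fixed rule.
\item For each $j$, choose $h_j$ by the exponential mechanism with prior $\pi$, loss $L_j$, and parameter $\eps'$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (a) we use Algorithm~\ref{alg}. The prior depends on the data only through $\hat D$, so Theorem~\ref{thm:comp} gives both privacy claims.

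Fix $S$ and an accurate $\hat D$. In Step 2 the coins agree with $c_j$ with probability $2^{-b}$, whatever the points are. Conditioned on this, the points are still independent draws from $\hat D$, and the output $h$ agrees with $c_j$ on all of them. By Theorem~\ref{thm:uc}, $\error_{\hat D}(h,c_j)\le\gamma$ with conditional probability at least $1/2$. In that case $L_j(h)\le\error_D(h,c_j)\le2\gamma$. Therefore
\begin{equation}\label{eq:mass}
\pi\{h: L_j(h)\le2\gamma\}\ \ge\ 2^{-b-1}.
\end{equation}
By Proposition~\ref{prop:em}, we have $\max_jL_j(h_j)\le3\gamma$ except with probability $k\,2^{b+1}e^{-\eps'n\gamma/4}$. This is at most $\beta/5$ for the stated $n$.

For the same $n$, Theorem~\ref{thm:uc} and a union bound over $j$ show that, except with probability $\beta/5$, the errors of every concept on $S|_j$ and on $\cP_j$ differ by at most $\gamma$ for all $j$. So each $h_j$ is within $3\gamma+2\gamma=\alpha$ of optimal for $\cP_j$. Counting the sanitizer, the failure probability is at most $3\beta/5$.

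For (b), replace Step 3 by one draw of the whole tuple, with the product prior $\pi^k$, loss $\max_jL_j(h_j)$, and parameter $\eps'$. By \eqref{eq:mass}, the tuples of loss at most $2\gamma$ have prior mass at least $2^{-k(b+1)}$. The rest of the proof is unchanged.
\end{proof}

\subsection{Consequences}

Part (a) with $\delta'=\delta$ contains \cite[Lemma 3.7]{BNS16}, and part (b) is the pure case of Theorem~\ref{thm:informal}. For the approximate case, let $\eps\le1$ and $\delta'=\delta\le1/2$, and take $\eps'=\eps/(4\sqrt{k\ln(1/\delta)})$ in part (a). The learner is then $(2\eps,2\delta)$-private and uses
\[
O_{\alpha,\beta,\eps}\big(m+\sqrt{k\log(1/\delta)}\,(d+\log k)\big)
\]
examples, as in~\cite{BNS16}.

The informal statement has no $\log k$, and it holds in that form too, with polylogarithmic dependence on $1/\delta$. If $\delta\le k^{-1/4}$, then $\log k=O(\log(1/\delta))$. Otherwise, minimize each column's error non-privately on a random $\delta$ fraction of the rows. This is $(0,\delta)$-private, and by Theorem~\ref{thm:uc} it needs only $O_{\alpha,\beta}(k^{1/4}(d+\log k))=O_{\alpha,\beta}(\sqrt{k}\,d)$ rows.

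We also recover the general bounds of \cite[Theorem 3.1]{BNS16}.

\begin{corollary}\label{cor:general}
Every finite class $C$ has a proper agnostic $k$-learner that is $(\eps,0)$-private with sample complexity
\[
O_{\alpha,\beta,\eps}\big(\min\{k\log|C|,\ (k+\log|X|)\,d\}\big),
\]
and one that is $(\eps,\delta)$-private with sample complexity
\[
O_{\alpha,\beta,\eps,\delta}\Big(\sqrt{k}\log k+\min\big\{\sqrt{k}\log|C|,\ (\sqrt{k}+\log|X|)\,d,\ \sqrt{k}\,d+\sqrt{\log|X|}\log|C|\big\}\Big).
\]
\end{corollary}

\begin{proof}
For the first term of each minimum, skip Steps 1 and 2 and let $\pi$ be uniform on $C$. Then \eqref{eq:mass} holds with $1/|C|$ on the right. For the other terms we may assume that $X$ is finite, and we use $\VC(C^\oplus)\le10d$, a consequence of Sauer's lemma \cite[Observation 3.2]{BNS15}.

For the second pure bound, apply Theorem~\ref{thm:uc} to $C^\oplus$ and the points of $D$, all labeled $0$. It shows that there is a list $B$ of $r=O(d/\alpha^2)$ points such that any $f,g\in C$ that agree on $B$ have $\error_D(f,g)\le\gamma$. Here $r$ does not depend on $D$. Define a prior on $C^k$ by choosing $r$ uniform points of $X$, giving each $k$ coin-flip labels, and minimizing the error in each column. With probability $|X|^{-r}2^{-kr}$ it picks $B$ and labels it by $c_1,\dots,c_k$, and then $\max_jL_j(h_j)\le\gamma$. This prior is independent of the data, so one draw from the exponential mechanism, analyzed as in part (b), proves the bound.

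For the last two approximate bounds we use the same published sanitizers as~\cite{BNS16}. Every class $F$ over $X$ has $(\alpha,\beta)$-accurate, $(\eps,\delta)$-private sanitizers with sample complexities $O_{\alpha,\beta,\eps}(\VC(F)\log|X|)$~\cite{BLR13} and $O_{\alpha,\beta,\eps,\delta}(\log|F|\sqrt{\log|X|})$~\cite{HR10}. Apply part (a) with $F=C^\oplus$, noting that $|C^\oplus|\le|C|^2$.
\end{proof}

\section{Approximate Privacy Lower Bounds from Second Moments}

For a totally ordered $X$, the class $\thresh_X$ consists of the functions $c_x(y)=\one[y\le x]$ for $x\in X$. Write $H_N=\sum_{t=1}^N1/t$.

\begin{theorem}\label{thm:lower}
Let $0<\alpha<1/2$ and $\beta<1$, and put
\[
\Gamma=\exp(e^{\eps+1}),\qquad \lambda=\Big(\frac{2\Gamma}{1-\beta}\Big)^2,\qquad N=\lfloor2\alpha n\rfloor+1\le n.
\]
Let $\cA$ be an $(\alpha,\beta)$-accurate $k$-learner on $n$ examples, PAC or empirical, and possibly improper. Suppose that $\cA$ is $(\eps,\delta)$-private with $\delta\le(1-\beta)/(2\Gamma n)$.
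\begin{enumerate}
\item[(a)] If $\cA$ learns $\thresh_X$ and $|X|>n$, then $k\le\lambda N^3$.
\item[(b)] If $\cA$ agnostically learns a class with $|C|\ge3$, then $k\le\lambda N^2H_N$. If $|C|=2$, the same holds with $N=n$.
\end{enumerate}
\end{theorem}

Fix $\beta$ and $\eps$, and let $k$ be large. Then $N\ge2$, so $\lfloor2\alpha n\rfloor+1\le4\alpha n$ in the cases where $N$ has that value. Hence thresholds require $\Omega(\min\{|X|,k^{1/3}/\alpha\})$ examples. Agnostic learning requires $\Omega(\sqrt{k/\log k})$ examples, with a further factor $1/\alpha$ when $|C|\ge3$. These bounds contain Corollaries 4.6 and 4.10 of~\cite{BNS16} and their extensions to PAC learning.

\subsection{Two distributions on columns}

Draw $t$ uniformly from $\{0,\dots,N\}$. The \emph{prefix column} is $w=1^t0^{N-t}$. The \emph{shuffled column} is a uniformly random $w\in\{0,1\}^N$ with $t$ ones. Each is constant with probability $p=2/(N+1)$. Write $w_{-i}$ for $w$ with its $i$th bit deleted.

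\begin{lemma}\label{lem:scores}
For each of these distributions there are functions $\phi_1,\dots,\phi_N$ of $w$ such that
\begin{enumerate}
\item[(i)] $\sum_i\phi_i=\one[t=N]-\one[t=0]$;
\item[(ii)] $\E[\phi_i\mid w_{-i}]=0$;
\item[(iii)] $\E|\phi_i|=p$ and $\E\phi_i^2=v$, where $v=p$ for prefix columns and $v=pH_N/N$ for shuffled columns.
\end{enumerate}
\end{lemma}

\begin{proof}
For prefix columns take $\phi_i=\one[t=i]-\one[t=i-1]$. The sum telescopes, which gives (i). The values $t=i$ and $t=i-1$ are equally likely and produce the same $w_{-i}$, which gives (ii). Item (iii) is immediate.

For shuffled columns take
\[
\phi_i=\begin{cases}1/t&\text{if }w_i=1,\\ -1/(N-t)&\text{if }w_i=0.\end{cases}
\]
The sum is $\one[t>0]-\one[t<N]$, which gives (i). If $w_{-i}$ has $u$ ones, its two completions have probabilities proportional to $1/\binom N{u+1}$ and $1/\binom Nu$, and scores $1/(u+1)$ and $-1/(N-u)$. These cancel because $(u+1)\binom N{u+1}=(N-u)\binom Nu$, which gives (ii).

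Given $t\ge1$, the event $w_i=1$ has probability $t/N$, so it contributes $1/N$ to the mean of $|\phi_i|$ and $1/(Nt)$ to the mean of $\phi_i^2$. Averaging over $t$ gives $p/2$ and $pH_N/(2N)$. By symmetry the event $w_i=0$ contributes the same amounts, which gives (iii).
\end{proof}

\subsection{Lower bounds for thresholds and for agnostic learning}

We use group privacy in the following form. Suppose that $S$ and $S'$ differ in at most $K$ rows. Iterating the definition of privacy gives $\Pr[\cA(S)\in T]\le e^{\eps K}(\Pr[\cA(S')\in T]+K\delta)$. Integrating over level sets and using $K\le e^K$, we get, for every function $f$ with values in $[0,M]$,
\begin{equation}\label{eq:group}
\E f(\cA(S))\le e^{(\eps+1)K}\big(\E f(\cA(S'))+\delta M\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W$ be an $N\times k$ matrix with independent columns $W^1,\dots,W^k$. Form a database $S$ from the rows $(x_i,W_{i1},\dots,W_{ik})$ for $1\le i\le N$, followed by $n-N$ copies of a row $(x_0,y,\dots,y)$.
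\begin{itemize}
\item For (a), use prefix columns, points $x_0<x_1<\dots<x_N$, and $y=1$. Every column of $S$ is then labeled by a threshold.
\item For (b), use shuffled columns, and let $x_1=\dots=x_N$ be a point where two concepts differ. If $|C|\ge3$, choose two concepts that are not complementary, and let $y$ be their common value at some point $x_0$. If $|C|=2$, there are no padding rows.
\end{itemize}
In both cases, whenever $W^j$ is constant, some concept has error zero on $S|_j$.

If $\cA$ is empirical, run it on $S$. If it is a PAC learner, run it on $n$ rows drawn from $S$ with replacement. Let $s_j=1$ if $h_j(x_i)=1$ for more than half of the indices $1\le i\le N$, and let $s_j=-1$ otherwise. The score of row $i$ is
\[
Z_i=\sum_{j=1}^k s_j\,\phi_i(W^j).
\]

\emph{Accuracy.} For every $W$, with probability at least $1-\beta$, the hypothesis for each constant column errs on at most $\alpha n<N/2$ rows of $S$. Then $s_j=1$ on the all-one columns and $s_j=-1$ on the all-zero columns. By (i), $\sum_iZ_i$ is then the number of constant columns, whose mean is $kp$. Hence
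\begin{equation}\label{eq:acc}
\sum_{i=1}^N\E|Z_i|\ge(1-\beta)kp.
\end{equation}

\emph{Privacy.} Fix $i$, and condition on the list $I$ of row indices given to $\cA$, which is independent of $W$. Let $K$ be the number of times $i$ occurs in $I$. Let $s'$ be the signs obtained when the labels in those $K$ rows are replaced by zeros, and put $Z_i'=\sum_js'_j\phi_i(W^j)$.

Given the other rows of $W$ and the learner's coins, $s'$ is fixed. The terms of $Z_i'$ are then independent and, by (ii), have mean zero. So $\E[Z_i'^2\mid I]=kv$. For fixed $W$, the quantity $|Z_i|$ is a function of the learner's output bounded by $M=\sum_j|\phi_i(W^j)|$, and $\E M=kp$. Applying \eqref{eq:group} and averaging over $W$ gives
\[
\E\big[\,|Z_i|\ \big|\ I\,\big]\le e^{(\eps+1)K}\big(\sqrt{kv}+\delta kp\big).
\]
Either $K=1$ or $K$ is binomial with parameters $(n,1/n)$. In both cases $\E e^{(\eps+1)K}\le\Gamma$.

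Together with \eqref{eq:acc}, this yields
\[
(1-\beta)kp\le\Gamma N\big(\sqrt{kv}+\delta kp\big).
\]
Since $\Gamma N\delta\le(1-\beta)/2$, we conclude that $k\le\lambda N^2v/p^2$. By (iii), the ratio $v/p^2$ is at most $N$ for prefix columns and at most $H_N$ for shuffled columns.
\end{proof}

\end{document}
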